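\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title{A Short Proof that Linear Codes Outperform CMS with Binning for Multiple Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shirani and Pradhan gave two multiple-descriptions problems in which linear codes reach a rate-distortion vector that combinatorial message sharing with binning does not. A shorter proof of both separations is presented. The covering and packing bounds are rewritten in terms of two submodular set functions, after which no individual codebook has to be examined. The proof excludes the two vectors from the closure of the random coding region, and it remains valid when further codebooks are added.
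\end{abstract}

\section{Introduction}
In multiple-descriptions (MD) coding, one encoder maps a source to several messages. A decoder sees only some of the messages, and must still meet its own distortion target. The question is which rates and distortions can be had simultaneously. For two descriptions, Zhang and Berger \cite{ZB} obtained an achievable rate-distortion (RD) region from a layer common to both messages; a recent preprint \cite{BCL} reports that this region is not always optimal. For more descriptions, the common layer was generalized in \cite{VKG}, and combinatorial message sharing (CMS) \cite{CMS} attaches such a layer to every subset of the messages. Random binning was brought to the symmetric problem in \cite{PPR}. CMS with binning \cite{CMSB} merges the two lines of work. The codebooks in these schemes have no algebraic structure.

K\"orner and Marton \cite{KM} found that linearity can lower the rates needed to convey a binary sum. Shirani and Pradhan \cite{SP} carried this phenomenon over to the MD problem. Their main result, Theorems 1--4 of \cite{SP}, is that linear codes achieve RD vectors outside the region of CMS with binning, in one example with three descriptions and one with four. Their later paper \cite{SP2} introduces the larger Sperner set coding (SSC) region and shows that linear codes improve on it too. The hard part of \cite{SP} is non-achievability. Each of its two proofs takes six steps, mostly spent on deleting or merging particular codebooks; the second starts from 39 of them.

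We reprove these four theorems, with the same numbering, without deleting any codebook. With three descriptions, one sum-rate inequality makes the errors of two decoders independent, while the distortion targets make them dependent. The examples and the linear schemes are those of \cite{SP}. So are the idea of adding packing bounds and subtracting a covering bound, and the K\"orner--Marton obstruction behind the second example. Passing from two sets to their union and intersection is the standard uncrossing technique for submodular functions \cite{Ed}, of which entropy is one \cite{Fu}. What we add is its use in place of codebook elimination, and the argument on errors. The remaining material of \cite{SP}, on an extra random codebook and on a general inner bound, is not treated here.

Section II recalls CMS with binning and rewrites its bounds. Section III proves the four theorems, Section IV extends them to other random coding schemes, and Section V concludes. Three standard facts are proved in the appendix.

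\section{CMS with binning}
Let $S$ be the source. All alphabets are finite, logarithms are binary, and bits are added modulo 2. We write $h_b$ for binary entropy and $a*b=a(1-b)+b(1-a)$.

\textbf{Codebooks:} The scheme has a finite set $\mathcal M$ of codebooks. Codebook $m$ has a random variable $U_m$, a rate $r_m$, and a binning rate $\rho_{m,i}\ge0$ on description $i$, which is zero if that description does not carry it. The description rates satisfy $R_i\ge\sum_m\rho_{m,i}$. A decoder is a set $\sigma$ of descriptions. It decodes a set $M_\sigma\subseteq\mathcal M$, and its reconstruction is a function of $U_{M_\sigma}$, where $U_A=(U_m)_{m\in A}$. The base and refinement layers in \cite[Sec.~II]{SP} specify $\mathcal M$ and the sets $M_\sigma$. All that we need from them is
\begin{equation}
M_\sigma\subseteq M_\tau\quad\text{whenever }\sigma\subseteq\tau. \label{mono}
\end{equation}
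For $A\subseteq\mathcal M$ put
\[
w(A)=\sum_{m\in A}(H(U_m)-r_m),\quad
\rho_\sigma(A)=\sum_{m\in A}\sum_{i\in\sigma}\rho_{m,i}.
\]

\textbf{Covering Bounds:} For every $A\subseteq\mathcal M$,
\[
H(U_A|S)\ge w(A).
\]

\textbf{Packing Bounds:} For every $\sigma$ and $A\subseteq M_\sigma$,
\[
H(U_{M_\sigma}|U_A)\le w(M_\sigma\setminus A)+\rho_\sigma(M_\sigma\setminus A).
\]
These are the bounds of \cite[Sec.~II]{SP} in uniform notation. Let $\mathcal R$ be the \emph{closure} of the set of RD vectors for which they can be met. The auxiliary alphabets may have any finite size.

\textbf{Submodular Form:} Define
\[
F(A)=H(U_A)-w(A),\qquad G(A)=H(U_A|S)-w(A).
\]
The covering and packing bounds now read
\begin{gather}
G(A)\ge0,\qquad F(A)=I(S;U_A)+G(A)\ge0, \label{cov}\\
F(M_\sigma)-F(A)\le\rho_\sigma(M_\sigma\setminus A),\qquad A\subseteq M_\sigma. \label{pack}
\end{gather}
Taking $A=\emptyset$ in \eqref{pack} gives
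\begin{equation}
I(S;U_{M_\sigma})\le F(M_\sigma)\le\rho_\sigma(M_\sigma)\le\sum_{i\in\sigma}R_i. \label{tot}
\end{equation}
Since $w$ is additive, any two sets $A,B$ satisfy
\begin{align}
F(A)+F(B)&=F(A\cup B)+F(A\cap B)\nonumber\\
&\quad+I(U_A;U_B|U_{A\cap B}), \label{subF}\\
G(A)+G(B)&=G(A\cup B)+G(A\cap B)\nonumber\\
&\quad+I(U_A;U_B|S,U_{A\cap B}). \label{subG}
\end{align}
Every term in these two identities is nonnegative.

\section{Linear Coding Examples}
Fix $0<\delta<1/2$ and write $h=h_b(\delta)$. The endpoints must be left out: there the examples degenerate, and sending $X$, $Z$, $X+Z$ or nothing on each description suffices.

Both examples use the following code. For small $\epsilon>0$ and large $n$, let $\bH$ be the parity-check matrix of Lemma~\ref{code} in the appendix. Let $e(s)$ be a vector of least weight with syndrome $s$, and put
\[
q(x^n)=x^n+e(\bH x^n)\in\ker\bH .
\]
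This quantizer has rate at most $1-h$, and Hamming distortion at most $\delta+3\epsilon$ on a uniform input.

\subsection{A Three-Descriptions Example}
Let $S=(X,Z)$ be a pair of independent uniform bits. Decoders 1, 2 and 3 estimate $X$, $Z$ and $X+Z$, respectively, under Hamming distortion. Decoders 12, 13 and 23 estimate $(X,Z)$ under the distortion
\[
\mathbf 1\{x\ne\hat x\}+\mathbf 1\{z\ne\hat z\}.
\]
The logarithmic distortion of \cite{SP} is this function multiplied by the positive constant $c\log\frac{1-\delta}{\delta}$. After rescaling, the target $D$ of \cite{SP} is $2\delta$.

\begin{theorem}
Linear codes achieve the vector
\begin{gather*}
R_1=R_2=R_3=1-h,\qquad D_1=D_2=\delta,\\
D_3=\delta*\delta,\qquad D_{12}=D_{13}=D_{23}=2\delta .
\end{gather*}
\end{theorem}
\begin{IEEEproof}

\textbf{Encoding:} The descriptions are the three codewords $q(X^n)$, $q(Z^n)$ and $q(X^n)+q(Z^n)$ of $\ker\bH$.

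\textbf{Decoding:} A decoder with one description outputs it. A decoder with two recovers and outputs $(q(X^n),q(Z^n))$. Only $D_3$ needs checking. The two quantization errors are independent and identically distributed. If $p_t$ is the probability of an error at position $t$, concavity of $p\mapsto p*p$ bounds the distortion of decoder 3 by
\[
\frac1n\sum_t p_t*p_t\le(\delta+3\epsilon)*(\delta+3\epsilon).
\]
Let $\epsilon\to0$.
\end{IEEEproof}

\begin{theorem}
The vector of Theorem 1 is not in $\mathcal R$.
\end{theorem}
\begin{IEEEproof}
Let $Y_i$ be the reconstruction of decoder $i$, and let $(\hat X_{i3},\hat Z_{i3})$ be that of decoder $i3$. The errors of the first three decoders are
\[
E_1=X+Y_1,\quad E_2=Z+Y_2,\quad E_3=X+Z+Y_3 .
\]

\textbf{Step 1: Rate bounds.} Let $K$ be the set of codebooks lying in at least two of $M_1,M_2,M_3$, and let $Q=U_K$. The sets
\[
A=M_2\cup(M_1\cap M_3),\qquad B=M_1\cup M_3
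\]
intersect in $K$. Apply \eqref{tot}, then \eqref{subF} twice, and then \eqref{cov} and \eqref{subG}:
\begin{align}
&R_1+R_2+R_3\ge F(M_2)+F(M_1)+F(M_3)\nonumber\\
&\ \ge F(M_2)+F(M_1\cap M_3)+F(B)\nonumber\\
&\ \ge F(A)+F(B)\nonumber\\
&\ \ge I(S;U_A)+I(S;U_B)+I(U_A;U_B|S,Q)\nonumber\\
&\ \ge I(S;Y_2,Q)+I(S;Y_1,Y_3)+I(E_2;E_3|S,Q). \label{sum}
\end{align}
The last line is data processing. The same bound holds with the indices 1 and 2 exchanged, and with the same $Q$. Also, for $T_i=(Y_i,Y_3,\hat X_{i3},\hat Z_{i3})$, \eqref{mono} and \eqref{tot} give
\begin{equation}
I(S;T_i)\le R_i+R_3,\qquad i=1,2. \label{pair}
\end{equation}

Suppose that the vector is in $\mathcal R$, and take a sequence of schemes approaching it. Apply Lemma~\ref{limit} with $W=(S,T_1,T_2)$ and $V=Q$. This yields one distribution that satisfies both versions of \eqref{sum}, the bounds \eqref{pair}, and the distortion constraints of decoders 1, 2, 3, 13 and 23, all at the exact values of Theorem 1. We work with it from now on.

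\textbf{Step 2: The law of the errors.} Let $N=X+\hat X_{13}$ and $N'=Z+\hat Z_{13}$. By \eqref{pair}, the constraint on $D_{13}$ and the concavity of $h_b$,
\[
2h\le H(S|T_1)=H(N,N'|T_1)\le H(N)+H(N')\le2h .
\]
Hence $N,N',T_1$ are mutually independent, and $N,N'\sim\Be(\delta)$.

Now $E_1$ is $N$ plus a function of $T_1$, and $E_3$ is $N+N'$ plus a function of $T_1$. For $p<1/2$, adding an independent bit to a $\Be(p)$ bit raises its mean, unless the added bit is almost surely zero. The constraints on $D_1$ and $D_3$ therefore force $E_1=N$ and $E_3=N+N'$. Decoder 23 is handled in the same way. So, for $i=1,2$,
\begin{equation}
E_i\sim\Be(\delta),\ \ E_3\sim\Be(\delta*\delta),\ \ E_i+E_3\sim\Be(\delta), \label{law}
\end{equation}
and $I(S;Y_i,Y_3)\ge2-H(E_i,E_i+E_3)\ge2(1-h)$.

\textbf{Step 3: $E_2$ and $E_3$ are independent.} We have
\[
I(S;Y_2,Q)=2-H(X,E_2|Y_2,Q)\ge1-h,
\]
with equality only if $X$, $E_2$ and $(Y_2,Q)$ are mutually independent. The left side of \eqref{sum} is $3(1-h)$. By Step 2, equality does hold here, and also $I(E_2;E_3|S,Q)=0$.

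The exchanged version of \eqref{sum} shows in the same way that $Z$ is independent of $Q$. Thus
\[
\tfrac12=P(Z=1|Q)=\delta*P(Y_2=1|Q),
\]
so $Y_2$ is uniform given $Q$. It follows that $X,E_2,Y_2,Q$ are mutually independent. As $Y_2$ is uniform, this remains true when $Y_2$ is replaced by $Z=Y_2+E_2$. Therefore
\[
I(E_2;E_3)\le I(E_2;S,Q)+I(E_2;E_3|S,Q)=0 .
\]
Then $E_2+E_3$ has mean $\delta*\delta*\delta>\delta$, contrary to \eqref{law}.
\end{IEEEproof}

\subsection{A Four-Descriptions Example}
Now let $S=(X,Z)$, where $Z$ is a uniform bit and $X+Z\sim\Be(\delta)$ is independent of $Z$. Thus $H(S)=1+h$. Decoders 1 and 4 estimate $X$ and $Z$. Decoders 12, 34 and 23 estimate $X$, $Z$ and $X+Z$, respectively. All distortions are Hamming.

\begin{theorem}
Linear codes achieve the vector
\begin{gather*}
R_1=R_4=1-h,\qquad R_2=R_3=h,\\
D_1=D_4=\delta,\qquad D_{12}=D_{34}=D_{23}=0 .
\end{gather*}
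\end{theorem}
\begin{IEEEproof}

\textbf{Encoding:} Descriptions 1 to 4 are $q(X^n)$, $\bH X^n$, $\bH Z^n$ and $q(Z^n)$. Each syndrome has rate at most $h_b(\delta+\epsilon)+1/n$.

\textbf{Decoding:} Decoders 1 and 4 output their codewords. Decoder 12 computes $X^n=q(X^n)+e(\bH X^n)$, and decoder 34 computes $Z^n$ likewise. Decoder 23 outputs $e(\bH X^n+\bH Z^n)$. By Lemma~\ref{code}, this equals $X^n+Z^n$ with probability at least $1-\epsilon$. Let $\epsilon\to0$.
\end{IEEEproof}

\begin{theorem}
The vector of Theorem 3 is not in $\mathcal R$.
\end{theorem}
\begin{IEEEproof}
Suppose that a sequence of schemes approaches the vector. All limits below are along this sequence. Put
\[
J=M_{12},\quad J'=M_{34},\quad L=M_{23},\quad K=J\cap J'.
\]
By Fano's inequality, $H(X|U_J)$, $H(Z|U_{J'})$ and $H(X+Z|U_L)$ tend to zero.

\textbf{Step 1: Decoders 12 and 34 have no slack.} By \eqref{cov} and \eqref{tot},
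\begin{multline*}
R_1+R_2\ge\rho_{12}(J)+\rho_2(\mathcal M\setminus J)\\
\ge I(X;U_J)+I(Z;U_J|X)+G(J)+\rho_2(\mathcal M\setminus J).
\end{multline*}
Both $R_1+R_2$ and $I(X;U_J)$ tend to 1. Using this and its counterpart at decoder 34, and then \eqref{subG}, we see that each of the following tends to zero:
\begin{gather*}
I(Z;U_J|X),\quad G(J),\quad\rho_2(\mathcal M\setminus J),\\
I(X;U_{J'}|Z),\quad G(J'),\quad\rho_3(\mathcal M\setminus J'),\\
G(J\cup J'),\quad G(K),\quad I(U_J;U_{J'}|S,U_K).
\end{gather*}
Since $U_K$ is a function of $U_J$ and of $U_{J'}$, Lemma~\ref{support}(a) gives $I(S;U_K)\to0$. Hence $F(K)\to0$.

\textbf{Step 2: The codebooks in $B=L\cap(J\cup J')$ reveal $X+Z$.} By \eqref{subG}, $G(B)\le G(L)+G(J\cup J')$. With \eqref{cov} and \eqref{pack} this gives
\begin{align*}
I(S;U_L|U_B)&=F(L)-F(B)+G(B)-G(L)\\
&\le\rho_{23}(L\setminus B)+G(J\cup J')\to0,
\end{align*}
because $L\setminus B$ meets neither $J$ nor $J'$. Therefore $H(X+Z|U_B)\to0$.

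\textbf{Step 3: The codebooks in $L\cup K$ reveal $S$.} Let $V=U_{(L\cap J)\cup K}$. Then $U_J$ determines $V$, $V$ determines $U_K$, and $(V,U_{J'})$ determines $U_B$. So
\begin{align*}
H(X|Z,V)&=H(X|Z,V,U_{J'})+I(X;U_{J'}|Z,V)\\
&\le H(X+Z|U_B)+I(X,V;U_{J'}|Z,U_K)\\
&\le H(X+Z|U_B)+I(X;U_{J'}|Z)\\
&\qquad+I(U_J;U_{J'}|S,U_K)\to0 .
\end{align*}
Also $I(Z;V|X)\le I(Z;U_J|X)\to0$. By Lemma~\ref{support}(b), $H(X|V)\to0$. As $U_{L\cup K}$ determines both $V$ and $U_L$, we get $H(S|U_{L\cup K})\to0$. Finally, \eqref{tot}, \eqref{subF} and \eqref{cov} give
\[
R_2+R_3\ge F(L)\ge F(L\cup K)-F(K)\ge1+h-o(1).
\]
But $R_2+R_3\to2h<1+h$, a contradiction.
\end{IEEEproof}

\section{Other Random Coding Schemes}
Theorems 2 and 4 used only \eqref{mono} and the covering and packing bounds. They therefore hold for any finite family of codebooks subject to these conditions.

\begin{remark}
The SSC scheme \cite{SP2} imposes \eqref{pack} only when $A$ contains $M_\tau$ for all $\tau\subsetneq\sigma$. (As in Section II, a decoder is credited with the bin indices on the descriptions it receives.) This is enough. The set $B$ in Theorem 4 contains $M_2\cup M_3$, and every other use of \eqref{pack} was through \eqref{tot} with $|\sigma|\le2$. For $|\sigma|=1$ that bound is imposed directly. For $\sigma=\{i,j\}$ and $A=M_i\cup M_j$, it follows from
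\begin{align*}
F(M_\sigma)&\le F(A)+\rho_\sigma(M_\sigma\setminus A)\\
&\le\rho_i(M_i)+\rho_j(M_j)+\rho_\sigma(M_\sigma\setminus A)\le\rho_\sigma(M_\sigma).
\end{align*}
So the same proofs separate linear codes from SSC.
\end{remark}

\begin{remark}
Time sharing does not help. Given a time-sharing variable $T$ independent of $S$, replace $U_A$ by $(T,U_A)$, and replace $w(A)$ by $H(T)$ plus its average over $T$. Then \eqref{cov}--\eqref{subG} still hold, and the proofs are unchanged.
\end{remark}

\section{Conclusion}
Both separations of \cite{SP} follow from two submodular identities, applied to unions and intersections of the sets of decoded codebooks. With three descriptions, random codes at the target rates would make the errors of decoders 2 and 3 independent. With four, they would make decoder 23 pay for the whole source. Neither argument depends on how many codebooks the scheme has.

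\appendix
The first lemma is a form of the usual cardinality bound (see \cite{CK}). It is needed only because $\mathcal R$ is a closure.

\begin{lemma}\label{limit}
Let $(W_j,V_j)$ be a sequence of pairs of finite random variables, where all $W_j$ have the same alphabet. There is a pair $(W,V)$ of finite random variables such that, along a subsequence, $P_{W_j}\to P_W$ and $H(f(W_j)|V_j)\to H(f(W)|V)$ for every function $f$.
\end{lemma}
\begin{IEEEproof}
Up to relabeling there are finitely many $f$. For a law $p$ on the common alphabet, let $\Phi(p)$ list $p$ and the entropies of all the $f$ under $p$. The range of $\Phi$ is compact, and so is its convex hull. The quantities in the statement form the vector $\sum_vP_{V_j}(v)\Phi(P_{W_j|V_j=v})$, which lies in this hull. A subsequence thus converges to a finite convex combination $\sum_v\lambda_v\Phi(p_v)$. Take $P_V(v)=\lambda_v$ and $P_{W|V=v}=p_v$.
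\end{IEEEproof}

Part (a) of the next lemma is the full-support case of the double Markovity property (see \cite{CK}).

\begin{lemma}\label{support}
Let $S=(X,Z)$ be a pair of bits with a fixed law of full support. For any sequence of finite random variables $V$:

(a) if $I(Z;V|X)\to0$ and $I(X;V|Z)\to0$, then $I(S;V)\to0$;

(b) if $I(Z;V|X)\to0$ and $H(X|Z,V)\to0$, then $H(X|V)\to0$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{limit}, a counterexample would give a single $V$ for which the quantities in the hypothesis vanish and the one in the conclusion does not. In (a), however, $p(v|x)=p(v|x,z)=p(v|z)$ for all $x,z$, so $V$ is independent of $S$. In (b), $p(x,z,v)=p(x,v)p(z|x)$ with $p(z|x)>0$. If both values of $X$ were possible given $V=v$, both would remain possible given $Z$ as well. So $V$ determines $X$.
\end{IEEEproof}

The last lemma is the classical fact that random linear codes are good both for error correction and for quantization \cite{Gal,Gob}.

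\begin{lemma}\label{code}
Let $\epsilon>0$ satisfy $\delta+3\epsilon<1/2$, and let $k=\lceil nh_b(\delta+\epsilon)\rceil$. For large $n$ there is a binary $k\times n$ matrix $\bH$ of rank $k$ such that:

(a) for uniform $X^n$, the expected weight of $e(\bH X^n)$ is at most $n(\delta+3\epsilon)$;

(b) for i.i.d.\ $\Be(\delta)$ noise $N^n$, $P(e(\bH N^n)\ne N^n)\le\epsilon$.
\end{lemma}
\begin{IEEEproof}
Choose $\bH$ uniformly. Its rank is below $k$ with probability at most $2^{k-n}\to0$. Distinct nonzero vectors have pairwise independent uniform images under $\bH$. For $t<1/2$, the Hamming ball $\mathcal B(t)$ of radius $nt$ about zero has $2^{nh_b(t)+o(n)}$ elements.

For fixed $x$, count the $v\in\mathcal B(\delta+2\epsilon)\setminus\{x\}$ with $\bH v=\bH x$. The count is a sum of pairwise independent indicators, with mean $\mu\ge(|\mathcal B(\delta+2\epsilon)|-1)2^{-k}\to\infty$. By Chebyshev's inequality it is zero with probability at most $1/\mu$. So $P(e(\bH X^n)\notin\mathcal B(\delta+2\epsilon))\to0$.

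The event in (b) requires that $N^n\notin\mathcal B(\delta+\epsilon/2)$, or that another vector of this ball has the same syndrome. Its probability is at most $o(1)+|\mathcal B(\delta+\epsilon/2)|2^{-k}\to0$.

By Markov's inequality, some $\bH$ of rank $k$ makes both probabilities at most $\epsilon$. It satisfies (a) and (b).
\end{IEEEproof}

\end{document}
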